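\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\pcrp}{\mathrm{PCRP}^{(\alpha)}}
\newcommand{\ssip}{\mathrm{SSIP}^{(\alpha)}}
\newcommand{\pdip}{\mathtt{PDIP}^{(\alpha)}}
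\newcommand{\besq}{\mathtt{BESQ}}
\newcommand{\Gam}{\mathtt{Gamma}}

\title[Chinese restaurant processes, sampling and diffusion limits]{Up-down ordered Chinese restaurant processes,\\ sampling and diffusion limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shi and Winkel that up-down ordered Chinese restaurant processes with parameters $\alpha\in(0,1)$ and $\theta_1,\theta_2\ge0$ converge, after rescaling, to a diffusion on interval partitions, jointly with their extinction times. The proof rests on one identity, which describes how the generator acts on a random sample of the customers. Applied to finitely supported functions, the identity gives the limiting semigroup. Applied to an exponential of the number of tables, it shows that the limit never contains dust. All parameters are treated at once, and no prior construction of the limit is needed. The convergence extends to initial states with dust.
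\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the scaling limit theorem of Shi and Winkel \cite[Theorem~2.11]{SW} for a three-parameter family of continuous-time Markov chains on integer compositions. The chains describe a restaurant whose tables stand in a row. Every customer leaves at rate $1$, and a table with $x$ customers gains another at rate $x-\alpha$. New tables open at rate $\alpha$ between any two neighbouring tables, and at rates $\theta_1$ and $\theta_2$ at the two ends. If $C(t)$ lists the table sizes at time $t$, the theorem says that
\[
\Big(\frac1nC(2nt),\,t\ge0\Big)\underset{n\to\infty}{\longrightarrow}(\beta(t),\,t\ge0)\qquad\text{in distribution},
\]
provided the initial states converge. The limit is a path-continuous Hunt process of interval partitions. See Theorem~\ref{thm:main} for the full statement.

The case $\theta_2=\alpha$ was conjectured by Rogers and Winkel \cite{RW}, who encoded the chain by a L\'evy process with marked jumps. The proof in \cite{SW} first passes to the limit in this encoding, taking the existence and the continuity of the limit from the continuum constructions of \cite{FPRW,FRSW}. It reaches general parameters, up to the first visit to the empty state, through the recursive construction of \cite{SW1}. It continues beyond that visit by means of pseudo-stationarity and excursion theory.

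Up-down chains of fixed size have been studied differently, through their action on symmetric or quasisymmetric functions, by Borodin and Olshanski \cite{BO09}, Petrov \cite{Petrov} and Rivera-Lopez and Rizzolo \cite{RR}. F\'eray and Rivera-Lopez \cite{FR} derive these limit theorems from a commutation relation between up-steps and down-steps, of the kind studied by Fulman \cite{Fulman}. Our proof is closest to this line of work. Two obstacles separate that work from Theorem~\ref{thm:main}. The first is that the size of our chain fluctuates and may reach zero. The second is that semigroup methods produce a limit in a completed state space, whose elements may carry \emph{dust}, that is, mass lying in no block. One has to exclude dust at all times simultaneously. For Petrov's diffusion this is a separate theorem of Ethier \cite{Ethier}, which relies on transition densities and Dirichlet forms.

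\subsection{Contributions of this work}

\subsubsection{One identity for all parameters}
Keep each customer independently with probability $1/r$. Lemma~\ref{lem:key} says that the resulting sample evolves as if there were arrivals only, while $r$ changes at unit speed. The only correction is a term at the empty state, present when $\theta_1+\theta_2<\alpha$. This gives an exact formula for the semigroup of the chain, in which we can let $n\to\infty$.

Several ideas here are borrowed. The identity is a form of the commutation relation just mentioned. Binomial and Poisson sampling are used to intertwine Markov processes by Borodin and Olshanski \cite{BO13} and by Miclo and Patie \cite{MP}. Transition functions that first sample and then grow appear in \cite{EG,GRSZ}. The continuity of sampling probabilities in the Hausdorff metric is due to Gnedin \cite{Gnedin}.

\subsubsection{Absence of dust}
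The same identity yields an explicit exponential supermartingale (Lemma~\ref{lem:super}). Its maximal inequality is strong enough for a union bound over short time intervals, and this excludes dust. This step takes the place of the continuum constructions.

\subsubsection{Initial states with dust}
We obtain convergence from all initial states in the completed space (Theorem~\ref{thm:K}). This proves the convergence part of a conjecture made in \cite[Section~2.3]{SW}.

\subsection{Organisation of the paper}
Section~\ref{sec:crp} defines the chains, states the results and proves the sampling identity. Section~\ref{sec:proof} proves the limit theorems, with a one-dimensional lemma postponed to Appendix~\ref{app}. These parts use only textbook results on Markov processes and the law of the hitting time of zero by a squared Bessel process. Section~\ref{sec:id}, on which nothing else depends, checks that the limit is the process constructed in \cite{FRSW,SW1}.

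\section{Chinese restaurant processes}\label{sec:crp}

Fix $\alpha\in(0,1)$ and $\theta_1,\theta_2\ge0$. Put $\theta:=\theta_1+\theta_2-\alpha$ and $\theta^{\pm}:=\max(\pm\theta,0)$.

\subsection{The three-parameter model}
Let $\cC$ be the set of compositions $\sigma=(x_1,\ldots,x_\ell)$, including the empty one $\emptyset$. We say that $\sigma$ has $\ell(\sigma)=\ell$ tables and $\|\sigma\|=x_1+\cdots+x_\ell$ customers. A \emph{seat} $s$ of $\sigma$ is one of its $\ell$ tables or one of the $\ell+1$ gaps around them. Seats have weights $w_\sigma(s)$:
\begin{itemize}
\item the $i$th table has weight $x_i-\alpha$;
\item if $\ell\ge1$, the gaps have weights $\theta_1,\alpha,\ldots,\alpha,\theta_2$, from left to right;
\item the only gap of $\emptyset$ has weight $\theta$, which may be negative.
\end{itemize}
The gap weights always add up to $\alpha\ell+\theta$. Write $\sigma+s$ for the result of placing a newcomer at $s$, where a newcomer in a gap opens a table. Write $\sigma-c$ for the result of removing customer $c$. Empty tables are always deleted. For $g\colon\cC\to\bR$, set $\Delta g:=g((1))-g(\emptyset)$ and
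\begin{align*}
\cB g(\sigma)&:=\sum_s w_\sigma(s)\big(g(\sigma+s)-g(\sigma)\big),\\
\cA g(\sigma)&:=\cB g(\sigma)+\sum_c\big(g(\sigma-c)-g(\sigma)\big)+\theta^-\,\Delta g\,\ind\{\sigma=\emptyset\}.
\end{align*}
The last term raises the rate of leaving $\emptyset$ from $\theta$ to $\theta^+$.

\begin{definition}[\cite{SW}]
A \emph{Poissonised up-down ordered Chinese restaurant process}, or $\pcrp(\theta_1,\theta_2)$, is a Markov chain $(C(t),\,t\ge0)$ on $\cC$ with generator $\cA$.
\end{definition}

We write $\bP_\sigma$ for its law started from $\sigma$, and $\zeta$ for the first hitting time of $\emptyset$. The rates grow linearly in $\|\sigma\|$, so the chain does not explode. Hence, if $F(t,\sigma)$ is continuously differentiable in $t$, then
\begin{equation}\label{eq:dynkin}
F(t,C(t))-\int_0^t(\partial_u+\cA)F(u,C(u))\,du\quad\text{is a local martingale.}
\end{equation}

\subsection{The scaling limits of PCRP}\label{sec:results}
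Let $\cK$ be the space of compact sets $G\subset[0,\infty)$ with $0\in G$, under the Hausdorff metric $d_H$, and let $\|G\|:=\max G$. The sets $\{G\colon\|G\|\le L\}$ are compact, so $\cK$ is locally compact and separable. The \emph{blocks} of $G$ are the components of $[0,\|G\|]\setminus G$. Identifying an interval partition with its set of partition points, the state space of \cite{SW} is
\[
\cI_H=\{G\in\cK\colon\Leb(G)=0\},
\]
with the same metric, and the empty partition $\emptyset$ is the set $\{0\}$. We identify a composition with its set of partial sums, including $0$. Then $\cC$ consists of the elements of $\cK$ made of integers, and each jump of a PCRP has $d_H$-size at most $1$. For $G\in\cK$, the composition $\lfloor nG\rfloor:=\{\lfloor ny\rfloor\colon y\in G\}$ satisfies $\lfloor nG\rfloor/n\to G$.

For each $n\ge1$, let $C^{(n)}$ be a $\pcrp(\theta_1,\theta_2)$ with hitting time $\zeta^{(n)}$ of $\emptyset$, and put
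\[
X_n(t):=\frac1nC^{(n)}(2nt),\qquad t\ge0.
\]
Spaces $\bD(\bR_+,\,\cdot\,)$ of c\`adl\`ag paths carry the $J_1$-Skorokhod topology.

\begin{theorem}[Shi and Winkel]\label{thm:main}
Suppose that $X_n(0)\to\gamma$ in distribution in $(\cI_H,d_H)$. Then $X_n$ converges in distribution in $\bD(\bR_+,\cI_H)$ to a path-continuous $\cI_H$-valued Hunt process $\beta$ with $\beta(0)=\gamma$. If $\gamma\ne\emptyset$, this holds jointly with
\[
\zeta^{(n)}/2n\longrightarrow\zeta(\beta):=\inf\{t\ge0\colon\beta(t)=\emptyset\}\in(0,\infty].
\]
\end{theorem}

We will deduce this from the following statement on the larger space.

\begin{theorem}\label{thm:K}
There is a path-continuous Feller process $\beta$ on $\cK$ with these properties.
\begin{enumerate}
\item[(i)] If $X_n(0)\to\beta(0)$ in distribution in $\cK$, then $X_n\to\beta$ in distribution in $\bD(\bR_+,\cK)$.
\item[(ii)] From any initial state, almost surely $\beta(t)\in\cI_H$ for all $t>0$.
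\end{enumerate}
\end{theorem}

\subsection{Sampling from a restaurant}
For a set $S$ of customers of $\sigma$, let $\sigma_S$ be the composition left when all other customers are removed. For $r\ge1$, define
\[
T_rg(\sigma):=\bE[g(\sigma_S)],\qquad\text{where $S$ contains each customer independently with probability $1/r$.}
\]

\begin{lemma}[Sampling identity]\label{lem:key}
For every $g\colon\cC\to\bR$ and $r\ge1$,
\[
\cA T_rg=\partial_rT_rg+\frac1r\,T_r\cB g+\frac{\theta^-}{r}\,\Delta g\,\ind_{\{\emptyset\}}.
\]
\end{lemma}

\begin{proof}
Fix $\sigma$, and denote a newcomer by $*$. We claim that for every fixed $S$,
\begin{equation}\label{eq:seats}
\sum_sw_\sigma(s)\big(g((\sigma+s)_{S\cup\{*\}})-g(\sigma_S)\big)=\cB g(\sigma_S)+\sum_{c\notin S}\big(g(\sigma_{S\cup\{c\}})-g(\sigma_S)\big).
\end{equation}
Each seat of $\sigma$, and each customer outside $S$, lies in one seat of $\sigma_S$. So it suffices to check, for each seat of $\sigma_S$, that the seats of $\sigma$ lying in it weigh as much as that seat plus the number of customers outside $S$ lying in it. For a table with $x$ customers, $k\ge1$ of them in $S$, this reads $x-\alpha=(k-\alpha)+(x-k)$. A gap of $\sigma_S$ consists of $j\ge0$ tables of $\sigma$, holding $y$ customers say, and the $j+1$ gaps around them. These tables weigh $y-j\alpha$, and these gaps weigh $j\alpha$ more than the gap of $\sigma_S$. The latter is also true at the two ends, and when $S$ is empty. This proves \eqref{eq:seats}.

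Now let $S$ be random, put $p=1/r$, and set
\[
D:=\sum_c\bE\big[g(\sigma_{S\cup\{c\}})-g(\sigma_{S\setminus\{c\}})\big].
\]
Then $D$ is the derivative of $\bE[g(\sigma_S)]$ in $p$, so $\partial_rT_rg(\sigma)=-p^2D$. The $c$th difference in $D$ is independent of the event $\{c\in S\}$. An arrival changes the sample only if the newcomer is sampled, so \eqref{eq:seats} gives
\[
\cB T_rg(\sigma)=p\,T_r\cB g(\sigma)+p(1-p)D.
\]
A departure changes the sample only if the departing customer was sampled, so
\[
\sum_c\big(T_rg(\sigma-c)-T_rg(\sigma)\big)=-pD.
\]
Add these two equations and note that $\Delta T_rg=p\,\Delta g$.
\end{proof}

The operator $\cB$ preserves the finite-dimensional space of functions supported on $\{\sigma\colon\|\sigma\|\le k\}$. For finitely supported $g$ and $\lambda>0$, we can therefore define $\lambda^{\cB}g:=e^{(\log\lambda)\cB}g$ as a matrix exponential, whatever the sign of $\theta$.

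\begin{corollary}\label{cor:dual}
Let $g$ be finitely supported, $r\ge1$ and $g_u:=(1+u/r)^{\cB}g$. Then for $t\ge0$,
\begin{equation}\label{eq:dual}
\bE_\sigma\big[T_rg(C(t))\big]=T_{r+t}\,g_t(\sigma)+\theta^-\int_0^t\frac{\Delta g_u}{r+u}\,\bP_\sigma(\zeta\le t-u)\,du.
\end{equation}
\end{corollary}

\begin{proof}
Let $F(u,\cdot):=T_{r+u}\,g_u$. As $\partial_ug_u=\cB g_u/(r+u)$, Lemma~\ref{lem:key} gives
\[
(\cA-\partial_u)F=\theta^-\frac{\Delta g_u}{r+u}\,\ind_{\{\emptyset\}}.
\]
Both this function and $F$ are bounded on $[0,t]\times\cC$. So \eqref{eq:dynkin}, applied to $v\mapsto F(t-v,C(v))$, is a true martingale on $[0,t]$. Take expectations, and use that $\emptyset$ is absorbing when $\theta^->0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:K}}\label{sec:proof}

\subsection{Preliminaries: total mass and Poisson sampling}
The total mass $\|C\|$ is a birth-death chain. Let $Z$ be the unique solution of
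\begin{equation}\label{eq:sde}
dZ=2\theta\,dt+2\sqrt{|Z|}\,dW,\qquad Z(0)=x\ge0,
\end{equation}
with $W$ a Brownian motion, and let $\zeta(Z)$ be its first zero. The positive part $Z^+$ is the squared Bessel process $\besq(2\theta)$, absorbed at $0$ if $\theta\le0$. Recall from \cite{GY} that $\zeta(Z)=\infty$ if $\theta\ge1$ and $x>0$. If $\theta<1$, then $\zeta(Z)$ has the law of $x/(2\Gamma)$, where $\Gamma\sim\Gam(1-\theta,1)$. The next lemma is known \cite{RW,SW}, and we prove it in Appendix~\ref{app}.

\begin{lemma}\label{lem:mass}
If $\|X_n(0)\|\to x$, then $\|X_n\|\to Z^+$ in distribution in $\bD(\bR_+,\bR)$. If $x>0$ or $\theta<1$, this holds jointly with $\zeta^{(n)}/2n\to\zeta(Z)$.
\end{lemma}

For $\theta<0$, put $H(y):=\bP(\Gamma\ge y)$, which decreases continuously from $1$ to $0$ on $[0,\infty)$. The probability $\bP_\sigma(\zeta\le t)$ is a non-increasing function of $\|\sigma\|$, because the mass falls by unit steps. Pointwise convergence of monotone functions to $H$ is uniform, so Lemma~\ref{lem:mass} gives
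\begin{equation}\label{eq:H}
\sup_{\sigma\in\cC}\Big|\bP_\sigma(\zeta\le nu)-H\Big(\frac{\|\sigma\|}{nu}\Big)\Big|\longrightarrow0,\qquad u>0.
\end{equation}

Next, let $N$ be a Poisson counting process of rate $1$. For $G\in\cK$, the set $\Pi(G):=\{N(y)\colon y\in G\}$ is a random composition. Its customers are the Poisson points in $[0,\|G\|]$, and $G$ separates them into tables. For $r>0$, define
\[
\Lambda_rg(G):=\bE\big[g(\Pi(G/r))\big].
\]
Let $C_0(\cK)$ be the space of continuous functions vanishing at infinity, with norm $\|\cdot\|_\infty$.

\begin{lemma}\label{lem:poisson}
For finitely supported $g\colon\cC\to\bR$, the following hold.
\begin{enumerate}
\item[(i)] $\Lambda_rg\in C_0(\cK)$ for all $r>0$.
\item[(ii)] $\sup_{\sigma\in\cC}|T_rg(\sigma)-\Lambda_rg(\sigma)|\to0$ as $r\to\infty$.
\item[(iii)] As $g$ and $r$ vary, the functions $\Lambda_rg$ are dense in $C_0(\cK)$.
\end{enumerate}
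\end{lemma}

\begin{proof}
(i) We may take $r=1$. Let $y_1<y_2<\cdots$ be the jump times of $N$, so that $k\ge1$ belongs to $\Pi(G)$ if and only if $G$ meets $[y_k,y_{k+1})$. Almost surely, no $y_k$ is an endpoint of a component of $[0,\infty)\setminus G$. Then, for each $k$, the set $G$ either meets $(y_k,y_{k+1})$ or misses $[y_k,y_{k+1}]$, and both conditions are open in $\cK$. If $G_m\to G$, only finitely many $k$ matter, so $\Pi(G_m)=\Pi(G)$ eventually. Thus $\Lambda_1g$ is continuous. It vanishes at infinity since $\|\Pi(G)\|=N(\|G\|)$.

(ii) The composition $\Pi(\sigma/r)$ replaces each customer by a Poisson number of customers, with mean $1/r$. This Poisson law is within $1/r^2$ of the Bernoulli law in total variation. So the difference is at most $2\|g\|_\infty\|\sigma\|/r^2$, which settles the case $\|\sigma\|\le r^{3/2}$. Otherwise, both sample sizes have mean above $\sqrt r$ and variance at most the mean. By Chebyshev's inequality, both terms then tend to $0$ uniformly.

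(iii) Let $f$ be continuous and zero on $\{\|G\|>L\}$. Then $g(\sigma):=f(r\sigma)$ is finitely supported, and $\Lambda_rg(G)=\bE[f(r\Pi(G/r))]$. For $\|G\|\le L+1$ we have
\[
d_H\big(r\Pi(G/r),G\big)\le\sup_{y\le L+1}|rN(y/r)-y|,
\]
which tends to $0$ in probability as $r\to0$. For $\|G\|>L+1$ we have $f(G)=0$ and $|\Lambda_rg(G)|\le\|f\|_\infty\,\bP(rN((L+1)/r)\le L)\to0$. As $f$ is uniformly continuous, $\Lambda_rg\to f$ uniformly. Such $f$ are dense in $C_0(\cK)$.
\end{proof}

\subsection{The scaling limit in $\cK$}
Let $(P^{(n)}_t)$ be the semigroup of $X_n$, whose state space is $\frac1n\cC\subset\cK$, and write $\|f\|_n$ for the supremum of $|f|$ over $\frac1n\cC$. By a Feller semigroup we mean a semigroup of probability kernels that acts strongly continuously on $C_0(\cK)$.

\begin{proposition}\label{prop:feller}
There is a Feller semigroup $(Q_t)$ on $\cK$ such that $\|P_t^{(n)}f-Q_tf\|_n\to0$ for all $f\in C_0(\cK)$ and $t\ge0$.
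\end{proposition}

\begin{proof}
First let $f=\Lambda_rg$, with $g$ finitely supported, and put $g_u:=(1+u/r)^{\cB}g$. Corollary~\ref{cor:dual}, with $(r,t)$ replaced by $(nr,2nt)$, reads
\[
\bE_\sigma\big[T_{nr}\,g(C(2nt))\big]=T_{n(r+2t)}\,g_{2t}(\sigma)+\theta^-\int_0^{2t}\frac{\Delta g_u}{r+u}\,\bP_\sigma\big(\zeta\le n(2t-u)\big)\,du.
\]
Note that $\Lambda_{nr}g(\sigma)=\Lambda_rg(\sigma/n)$. By Lemma~\ref{lem:poisson}(ii), \eqref{eq:H} and dominated convergence, we obtain $\|P^{(n)}_tf-Q_tf\|_n\to0$, where
\begin{equation}\label{eq:Q}
Q_tf(G):=\Lambda_{r+2t}\,g_{2t}(G)+\theta^-\int_0^{2t}\frac{\Delta g_u}{r+u}\,H\Big(\frac{\|G\|}{2t-u}\Big)\,du.
\end{equation}
The second term is absent when $\theta\ge0$. Both terms belong to $C_0(\cK)$.

Since $\lfloor nG\rfloor/n\to G$, we have $\|h\|_n\to\|h\|_\infty$ for all $h\in C_0(\cK)$. So $Q_tf$ is determined by $f$, and $\|Q_tf-Q_tf'\|_\infty\le\|f-f'\|_\infty$ because each $P^{(n)}_t$ is a contraction. By Lemma~\ref{lem:poisson}(iii), both $Q_t$ and the convergence extend to all $f\in C_0(\cK)$. Linearity, positivity and the semigroup property pass from $P^{(n)}$ to $Q$.

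In \eqref{eq:Q}, as $t\to0$, the first term tends uniformly to $\Lambda_rg$ and the second is $O(t)$. By density, $(Q_t)$ is strongly continuous. Finally, $Q_t(G,\cdot)$ is the vague limit of the laws of $X_n(t)$ started from $\lfloor nG\rfloor/n$. These are tight by Lemma~\ref{lem:mass}, so $Q_t(G,\cK)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}(i) and of path-continuity]
Let $\beta$ be the Feller process with semigroup $(Q_t)$. We use \cite[Theorem~4.2.11]{EK}: on a locally compact separable space, convergence of semigroups to a Feller semigroup in the sense of Proposition~\ref{prop:feller}, together with weak convergence of the initial laws, implies weak convergence in the Skorokhod space. This is (i). The jumps of $X_n$ have size at most $1/n$, so the limit is continuous \cite[Theorem~3.10.2]{EK}. This applies to every initial state $G$, by taking $C^{(n)}(0)=\lfloor nG\rfloor$.
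\end{proof}

\subsection{Absence of dust}\label{sec:dust}
Fix $R>1$. For $1\le r<R$ and $\sigma=(x_1,\ldots,x_\ell)$, put
\[
z:=(r/R)^\alpha,\qquad a:=\frac1{1-z},\qquad
V(r,\sigma):=a^{\theta^+/\alpha}\prod_{i=1}^{\ell}\Big(1+(a-1)\big(1-(1-1/r)^{x_i}\big)\Big).
\]
For a finite set in $\cK$ with block lengths $x_i$, let $m_r:=\sum_i\min(x_i,r)$.

\begin{lemma}\label{lem:super}
For $1\le r<R$, the process $\big(V(r-t,C(t)),\,0\le t\le r-1\big)$ is a supermartingale under each $\bP_\sigma$. Moreover, whenever $z\le1/2$,
\begin{equation}\label{eq:bounds}
\exp\Big(\frac{z}{4r}\,m_r(\sigma)\Big)\le V(r,\sigma)\le2^{\theta^+/\alpha}\exp\Big(\frac{2z}{r}\,\|\sigma\|\Big).
\end{equation}
\end{lemma}

\begin{proof}
The tables of $\sigma$ appear in the sample independently, with probabilities $q_i:=1-(1-1/r)^{x_i}$. Hence $V(r,\cdot)=T_rh_r$, where $h_r(\sigma):=a^{\ell(\sigma)+\theta^+/\alpha}$. The gaps have total weight $\alpha\ell+\theta$, and $r\,\partial_ra=\alpha a(a-1)$. Therefore
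\[
\cB h_r=(\alpha\ell+\theta)(a-1)h_r,\qquad r\,\partial_rh_r=(\alpha\ell+\theta^+)(a-1)h_r,\qquad\Delta h_r=(a-1)V(r,\emptyset).
\]
Lemma~\ref{lem:key} now gives
\[
r\,(\cA-\partial_r)V=T_r\big(\cB h_r-r\,\partial_rh_r\big)+\theta^-\Delta h_r\,\ind_{\{\emptyset\}}=-\theta^-(a-1)V\,\ind\{\sigma\ne\emptyset\}\le0.
\]
By \eqref{eq:dynkin}, the process is a nonnegative local supermartingale, hence a supermartingale.

If $z\le1/2$, then $z\le a-1\le2z\le1$. We also have $\min(x_i,r)/(2r)\le q_i\le x_i/r$. So \eqref{eq:bounds} follows from $e^{y/2}\le1+y\le e^y$ for $y\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}(ii)]
Let $\beta(0)=G$ and $C^{(n)}(0)=\lfloor nG\rfloor$. Fix $0<t_0<t_1$ and $\delta>0$. Let $\varepsilon\in(0,1)$ and $n\ge1/\varepsilon$, and take $R:=2^{1+1/\alpha}n(t_1+2)$. For $r=2n\rho$ with $\rho\le t_1+2$, we then have
\[
z\le\frac12\qquad\text{and}\qquad\frac zr=\frac{c_0\,\rho^{\alpha-1}}{n},\qquad\text{where }c_0:=\tfrac14(t_1+2)^{-\alpha}.
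\]
For $u\in[t_0,t_1]$, consider the supermartingale
\[
M(t):=V\big(2n(u+2\varepsilon-t),\,C^{(n)}(2nt)\big),\qquad0\le t\le u+\varepsilon.
\]
At $t=0$ we have $\rho\ge t_0$, and for $t\in[u,u+\varepsilon]$ we have $\rho\in[\varepsilon,2\varepsilon]$. So \eqref{eq:bounds} gives
\begin{align*}
M(0)&\le K:=2^{\theta^+/\alpha}\exp\big(2c_0\,t_0^{\alpha-1}\|G\|\big),\\
M(t)&\ge\exp\Big(\frac{c_0}{4}(2\varepsilon)^{\alpha-1}\,m_{2\varepsilon}(X_n(t))\Big),\qquad t\in[u,u+\varepsilon].
\end{align*}
Cover $[t_0,t_1]$ by at most $1+t_1/\varepsilon$ such intervals and apply the maximal inequality on each:
\begin{equation}\label{eq:union}
\bP\Big(\sup_{t\in[t_0,t_1]}m_{2\varepsilon}(X_n(t))>\delta\Big)\le\Big(1+\frac{t_1}{\varepsilon}\Big)K\exp\Big(-\frac{c_0\delta}{4}(2\varepsilon)^{\alpha-1}\Big).
\end{equation}

By Skorokhod representation and the continuity of $\beta$, we may assume that $X_n\to\beta$ uniformly on $[0,t_1]$, almost surely. For large $n$ and all $t\le t_1$, the set $\beta(t)$ then lies in the $\varepsilon$-neighbourhood of $X_n(t)$, whose Lebesgue measure is $2\varepsilon+m_{2\varepsilon}(X_n(t))$. By Fatou's lemma, the right-hand side of \eqref{eq:union} therefore also bounds
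\[
\bP\Big(\sup_{t\in[t_0,t_1]}\Leb(\beta(t))>\delta+2\varepsilon\Big).
\]
This bound tends to $0$ as $\varepsilon\to0$, because $\alpha<1$. Finally, let $\delta\downarrow0$, $t_0\downarrow0$ and $t_1\uparrow\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The map $\Leb$ is upper semicontinuous on $\cK$. So $\cI_H$ is a $G_\delta$ subset of $\cK$, hence Polish, and the continuous paths that stay in $\cI_H$ form a shift-invariant Borel set. By Theorem~\ref{thm:K}(ii), this set has probability one under every initial law on $\cI_H$. A Feller process is a Hunt process, so $\beta$ restricts to a path-continuous Hunt process on $\cI_H$.

Theorem~\ref{thm:K}(i) gives $X_n\to\beta$ in distribution in $\bD(\bR_+,\cK)$. All these processes have their paths in $\bD(\bR_+,\cI_H)$, whose topology is the one induced by $\bD(\bR_+,\cK)$. Hence the convergence holds in $\bD(\bR_+,\cI_H)$.

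Now let $\gamma\ne\emptyset$. The pairs $(X_n,\zeta^{(n)}/2n)$ are tight in $\bD(\bR_+,\cI_H)\times[0,\infty]$. Let $(\beta,\zeta')$ be a subsequential limit. Lemma~\ref{lem:mass} extends to random initial masses by Skorokhod representation and conditioning. It shows that $(\|\beta\|,\zeta')$ has the law of $(Z^+,\zeta(Z))$, with $Z(0)$ distributed as $\|\gamma\|$. So $\zeta'$ is almost surely the first zero of $\|\beta\|$, which is $\zeta(\beta)$. \qed

\begin{remark}
The proof also covers $\alpha=0$, the case discussed in \cite[Section~4.7]{SW}. One replaces $\alpha$ by $1/2$ in the definitions of $z$, $V$ and $h_r$, and in the estimates that follow. Then $\cB h_r\le r\,\partial_rh_r$ and $\theta^-=0$, so Lemma~\ref{lem:super} still holds.
\end{remark}

\section{Identification of the limit}\label{sec:id}

In \cite{SW}, the limit in Theorem~\ref{thm:main} is called an $\ssip(\theta_1,\theta_2)$-evolution and is matched with two earlier constructions. We recall these and recover the match. We write $\star$ for concatenation and $\Gam(w,\rho)$ for the gamma law with shape $w$ and rate $\rho$. For $w>0$, consider a restaurant with arrivals only and with end weights $(w,\alpha)$. Its compositions, normalised to unit mass, converge almost surely in $\cI_H$ \cite[Proposition~6]{PW}. The law of the limit is denoted by $\pdip(w)$.

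The \emph{$\ssip(\theta_1)$-evolution} of \cite[Definition~1.2 and Proposition~1.3]{FRSW} is the continuous Markov process with the following transition kernel. Put $\rho=1/(2t)$. Started from $\gamma$, the state at time $t$ is a concatenation of independent pieces. The first piece is a $\pdip(\theta_1)$ scaled by an independent $\Gam(\theta_1,\rho)$ variable; it is empty if $\theta_1=0$. It is followed by one piece for each block of $\gamma$. For a block of length $b$, this piece is empty with probability $e^{-b\rho}$. Otherwise it consists of a block of length $L$ and then a $\pdip(\alpha)$ scaled by a $\Gam(\alpha,\rho)$ variable, all independent, where
\begin{equation}\label{eq:L}
\bE[e^{-\lambda L}]=\Big(\frac{\rho+\lambda}{\rho}\Big)^{\alpha}\,\frac{e^{b\rho^2/(\rho+\lambda)}-1}{e^{b\rho}-1}.
\end{equation}

The \emph{$\ssip_\dagger(\theta_1,\theta_2)$-evolution} $\beta_\dagger$ of \cite[Definition~1.3]{SW1} is built in steps. Each step splits the current state at its leftmost longest block. That block evolves as a $\besq(-2\alpha)$, the part on its left as an $\ssip(\theta_1)$-evolution, and the part on its right as the mirror image of an $\ssip(\theta_2)$-evolution, independently. The step ends when the block dies. If $\tau_k$ is the end of step $k$, then $\beta_\dagger$ is set to $\emptyset$ from time $\tau_\infty:=\lim_k\tau_k$ on. By \cite[Theorem~1.4]{SW1}, $\beta_\dagger$ is continuous and its mass is a $\besq(2\theta)$ stopped at $0$.

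\begin{proposition}
Let $\beta$ be the limit in Theorem~\ref{thm:main}, started from $\gamma\in\cI_H$.
\begin{enumerate}
\item[(i)] If $\theta_2=\alpha$, then $\beta$ is an $\ssip(\theta_1)$-evolution.
\item[(ii)] In general, $\beta$ stopped at $\zeta(\beta)$ is an $\ssip_\dagger(\theta_1,\theta_2)$-evolution.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Here $\theta=\theta_1\ge0$, so $\cB$ generates the restaurant with arrivals only. Take $r=1$ in \eqref{eq:dual}. It says that $C^{(n)}(2nt)$ is obtained in law by sampling from $C^{(n)}(0)$ with probability $1/(1+2nt)$ and then running arrivals for time $\log(1+2nt)$. By Lemma~\ref{lem:poisson}, the sample converges in law to $\Pi(\rho\gamma)$. In this limit, the blocks of $\gamma$ receive independent Poisson numbers of customers, with mean $b\rho$ for a block of length $b$.

Under arrivals only, the tables and gaps of the sample evolve independently. The number of arrivals at a seat of initial weight $w$ increases from $j$ to $j+1$ at rate $j+w$. At time $\log(1+2nt)$ this number is negative binomial, and divided by $n$ it converges in law to $\Gam(w,\rho)$. In a gap, the successive compositions are independent of the arrival times, and their normalised limit is $\pdip(w)$. The leftmost gap has $w=\theta_1$, the gap after each table has $w=\alpha$, and a table with $k$ customers has $w=k-\alpha$. Averaging $(\rho/(\rho+\lambda))^{k-\alpha}$ over a Poisson variable $k$ with mean $b\rho$, conditioned on $k\ge1$, gives \eqref{eq:L}. So the transition kernels agree.

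(ii) We may assume $\gamma\ne\emptyset$. Split $\gamma$ at its leftmost longest block, approximate the three parts by compositions, and start $C^{(n)}$ from their concatenation. Until the middle table empties, the three parts are independent PCRPs with end weights $(\theta_1,\alpha)$, $(0,0)$ and $(\alpha,\theta_2)$. Then the chain starts afresh from the state reached. Apply Theorem~\ref{thm:main} to the three parts, jointly with the extinction time of the middle one, and then to the restarted chain. Concatenation is continuous, so by (i) and its mirror image, $\beta$ has the law of one step of $\beta_\dagger$ followed by a fresh copy of $\beta$ from the state reached.

By induction, $\beta$ has the law of the process that follows $\beta_\dagger$ until $\tau_k$ and then restarts as $\beta$. Stop this process at $\emptyset$ and let $k\to\infty$. It converges to $\beta_\dagger$, locally uniformly in probability. This is clear on $\{\tau_\infty=\infty\}$. The event $\{\tau_\infty<\infty\}$ has positive probability only if $\theta<1$, and on it $\|\beta_\dagger(\tau_k)\|\to0$. By scaling, the supremum of a stopped $\besq(2\theta)$ then tends to $0$ in probability with its initial value.
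\end{proof}

\begin{remark}
For $\theta>0$ and $\gamma=\emptyset$, the argument for (i) applies with any $\theta_2$. It shows that $\beta(t)$ is an independent $\Gam(\theta,1/(2t))$ multiple of the limit of the normalised restaurant with arrivals only, whose law is called $\pdip(\theta_1,\theta_2)$ in \cite{SW}. With (ii) and the strong Markov property at $\zeta(\beta)$, this gives the semigroup written down in \cite[Section~4.3]{SW}.
\end{remark}

\appendix
\section{Birth-death processes}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
Let $Y$ be the nearest-neighbour chain on $\mathbb Z$ whose up and down rates are $k+\theta$ and $k$ at $k\ge1$, and $|k|+\theta^+$ and $|k|+\theta^-$ at $k\le0$. It cannot step down from $0$ if $\theta\ge0$, nor up from $0$ if $\theta\le0$. So when $Y(0)=\|C^{(n)}(0)\|$, the process $Y^+$ has the law of $\|C^{(n)}\|$.

Put $Z_n(t):=Y(2nt)/n$. Then $Z_n(t)-2\theta t$ is a local martingale with jumps of size $1/n$ and predictable quadratic variation $\int_0^t(4|Z_n(u)|+O(1/n))\,du$. Equation \eqref{eq:sde} has continuous coefficients and is well posed by the Yamada--Watanabe theorem \cite[Theorem~IX.3.5]{RY}. Under these conditions, the diffusion approximation theorem \cite[Theorem~7.4.1]{EK} gives $Z_n\to Z$ in distribution. This proves the first claim.

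For the second claim, we may assume that $Z_n\to Z$ locally uniformly, almost surely. Then $\liminf_n\zeta(Z_n)\ge\zeta(Z)$, which settles the case $\theta\ge1$, $x>0$.

Let $\theta<1$. As in \cite{SW}, we use a power as Lyapunov function. Choose $0<b<1-\theta^+$ and put $c_1:=b(1-b-\theta^+)\in(0,1)$. The binomial series gives $(1+y)^b+(1-y)^b-2\le b(b-1)y^2$ for $0\le y\le1$. So for $k\ge1$,
\[
k\big((k+1)^b+(k-1)^b-2k^b\big)+\theta\big((k+1)^b-k^b\big)\le-c_1k^{b-1},
\]
and the left-hand side is the generator of $Y$ applied to $k\mapsto k^b$. Let $\tau$ be the minimum of $t$ and the exit time of $Y$ from $(0,t)$. Optional stopping gives $\bE_k[Y(\tau)^b+c_1t^{b-1}\tau]\le k^b$ for $k\ge0$. On $\{\zeta(Y)>t\}$, either $Y(\tau)\ge t$ or $\tau=t$. Hence
\[
\bP_k(\zeta(Y)>t)\le c_1^{-1}(k/t)^b.
\]
Let $\tau_n$ be the first time at which $Z_n\le\varepsilon$. Then $\limsup_n\tau_n\le\zeta(Z)<\infty$. By the strong Markov property, $\bP(\zeta(Z_n)>\tau_n+\delta)\le c_1^{-1}(\varepsilon/(2\delta))^b$ for all $\delta>0$. Letting $n\to\infty$ and then $\varepsilon\to0$, we conclude that $\zeta(Z_n)\to\zeta(Z)$ in probability.
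\end{proof}

\begin{thebibliography}{99}

\bibitem{BO09} A.~Borodin and G.~Olshanski. Infinite-dimensional diffusions as limits of random walks on partitions. \emph{Probab. Theory Related Fields} 144 (2009), 281--318.

\bibitem{BO13} A.~Borodin and G.~Olshanski. Markov dynamics on the Thoma cone: a model of time-dependent determinantal processes with infinitely many particles. \emph{Electron. J. Probab.} 18 (2013). arXiv:1303.2794.

\bibitem{Ethier} S.~N. Ethier. A property of Petrov's diffusion. \emph{Electron. Commun. Probab.} 19 (2014). arXiv:1406.5198.

\bibitem{EG} S.~N. Ethier and R.~C. Griffiths. The transition function of a measure-valued branching diffusion with immigration. In \emph{Stochastic Processes: A Festschrift in Honour of Gopinath Kallianpur}, Springer, 1993, 71--79.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

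\bibitem{FR} V.~F\'eray and K.~Rivera-Lopez. Up-down chains and scaling limits: application to permuton- and graphon-valued diffusions. arXiv:2512.20338.

\bibitem{FPRW} N.~Forman, S.~Pal, D.~Rizzolo and M.~Winkel. Diffusions on a space of interval partitions: construction from marked L\'evy processes. \emph{Electron. J. Probab.} 25 (2020).

\bibitem{FRSW} N.~Forman, D.~Rizzolo, Q.~Shi and M.~Winkel. Diffusions on a space of interval partitions: the two-parameter model. \emph{Electron. J. Probab.} 28 (2023). arXiv:2008.02823.

\bibitem{Fulman} J.~Fulman. Commutation relations and Markov chains. \emph{Probab. Theory Related Fields} 144 (2009), 99--136.

\bibitem{Gnedin} A.~V. Gnedin. The representation of composition structures. \emph{Ann. Probab.} 25 (1997), 1437--1450.

\bibitem{GY} A.~G\"oing-Jaeschke and M.~Yor. A survey and some generalizations of Bessel processes. \emph{Bernoulli} 9 (2003), 313--349.

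\bibitem{GRSZ} R.~C. Griffiths, M.~Ruggiero, D.~Span\`o and Y.~Zhou. Dual process in the two-parameter Poisson--Dirichlet diffusion. arXiv:2102.08520.

\bibitem{MP} L.~Miclo and P.~Patie. On a gateway between continuous and discrete Bessel and Laguerre processes. \emph{Ann. H. Lebesgue} 2 (2019), 59--98.

\bibitem{Petrov} L.~Petrov. A two-parameter family of infinite-dimensional diffusions in the Kingman simplex. \emph{Funct. Anal. Appl.} 43 (2009), 279--296.

\bibitem{PW} J.~Pitman and M.~Winkel. Regenerative tree growth: binary self-similar continuum random trees and Poisson--Dirichlet compositions. \emph{Ann. Probab.} 37 (2009), 1999--2041.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, third edition. Springer, 1999.

\bibitem{RR} K.~Rivera-Lopez and D.~Rizzolo. Diffusive limits of two-parameter ordered Chinese Restaurant Process up-down chains. arXiv:2011.06577.

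\bibitem{RW} D.~Rogers and M.~Winkel. A Ray--Knight representation of up-down Chinese restaurants. \emph{Bernoulli} 28 (2022). arXiv:2006.06334.

\bibitem{SW1} Q.~Shi and M.~Winkel. Two-sided immigration, emigration and symmetry properties of self-similar interval partition evolutions. arXiv:2011.13378.

\bibitem{SW} Q.~Shi and M.~Winkel. Up-down ordered Chinese restaurant processes with two-sided immigration, emigration and diffusion limits. arXiv:2012.15758.

\end{thebibliography}

\end{document}
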